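\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\newcommand{\e}{\varepsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill\fbox{}\par\medskip}
\newenvironment{proof}{{\bf Proof.}}{\qed}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title{Type II blow-up of the axisymmetric Navier-Stokes\\ equations with a modified Biot-Savart law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

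\begin{abstract}
Consider the equations for the swirl and the vorticity of an
axisymmetric Navier-Stokes flow in $\R^3$. We keep both equations and
change only the Biot-Savart law which determines the drift. We construct
a time dependent kernel, obeying the usual pointwise and $L^p$ estimates,
for which a solution with bounded $rv_\theta$ and finite energy blows up
at time zero. Its drift exceeds the scale invariant rate only by a power
of $\log\log(1/|t|)$. We also prove that such an excess is necessary,
in particular for the Navier-Stokes equations themselves: a solution with
$v_r\ge-\kappa|t|^{-1/2}(\log\log(1/|t|))^{1/2}$, $\kappa<1$, is regular at time zero.
\end{abstract}

\section{Introduction}

The velocity $v$ and the pressure $p$ of a viscous incompressible fluid
in $\R^3\times[-T_0,0)$ satisfy
\begin{equation}\tag{N-S}\label{nse}
\pd_t v+(v\cdot\nb)v+\nb p=\Delta v,\quad \div v=0 .
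\end{equation}
We study {\it axisymmetric} fields. In {\it cylindrical coordinates}
$r,\theta,z$ we write
\[
v=u+v_\theta e_\theta,\qquad u=v_re_r+v_ze_z,
\]
with components independent of $\theta$. Set
$\om_\theta=\pd_zv_r-\pd_rv_z$, $\Ga=rv_\theta$ and $\Om=\om_\theta/r$. Then
\eqref{nse} is the system
\begin{align}
\pd_t\Ga+b\cdot\nb\Ga&=L\Ga, & L&=\Delta-\frac2r\pd_r,\label{G-eq}\\
\pd_t\Om+b\cdot\nb\Om&=L^*\Om+\frac{\pd_z\Ga^2}{r^4}, & L^*&=\Delta+\frac2r\pd_r,\label{O-eq}
\end{align}
closed by the Biot-Savart law $b=u$. This law has a kernel of degree $-2$,
and it satisfies
\begin{gather}
\norm{b}_{p}\le C\norm{u}_p,\qquad \norm{\nb b}_p\le C\norm{\om_\theta}_p\qquad(1<p<\infty),\label{BS1}\\
\norm{\nb(b_r/r)}_2\le C\norm{\Om}_2,\qquad
\norm{\nb^2(b_r/r)}_2\le C\norm{\pd_z\Om}_2 .\label{BS2}
\end{gather}
For \eqref{BS2} see \cite{W} or \cite[Section 2]{Pal}.

Flows with $\Ga=0$ are regular \cite{La,UY}, and $\Ga$ is a scale
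invariant quantity with a maximum principle. It has long been hoped that
these two facts force the regularity of all axisymmetric flows. Our main
result shows that this cannot be deduced from \eqref{G-eq}, \eqref{O-eq},
the energy bound and the above estimates of the Biot-Savart law.

By a {\it drift} we mean a smooth, divergence free, axisymmetric field
$b=b_re_r+b_ze_z$. A {\it strong solution} of \eqref{G-eq}, \eqref{O-eq}
is a divergence free axisymmetric $v$, together with a drift $b$, such that
the two equations hold, $\Ga$ is bounded, and $v,b$ are bounded in every $H^k$
on compact subintervals of $[-T_0,0)$.

\begin{theorem}\label{mainthm}
Let $N\ge4$ be an integer. There are $T_0>0$ and a kernel $K(t,x,y)$,
$-T_0\le t<0$, smooth and compactly supported in $(x,y)$, with the following
properties.

{\rm(i)} For every $t$ we have
\begin{equation}\label{ker}
|\nb^j_{x,y}K(t,x,y)|\le|x-y|^{-2-j},\qquad 0\le j\le N-2 .
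\end{equation}
For every $t$ and every axisymmetric $u$, the field
\begin{equation}\label{law}
b(x)=\int_{\R^3}K(t,x,y)\,\om_\theta(y)\,dy
\end{equation}
is a drift and satisfies \eqref{BS1}, \eqref{BS2} with $C=1$.

{\rm(ii)} The system \eqref{G-eq}, \eqref{O-eq}, \eqref{law} has a strong
solution with $v(-T_0)\in C_c^\infty(\R^3)$ and
\begin{equation}\label{energy}
\sup_{t<0}\norm{v(t)}_2^2+\int_{-T_0}^0\norm{\nb v}_2^2\,dt<\infty ,
\end{equation}
which blows up at time zero. More precisely,
\begin{equation}\label{rate}
C^{-1}\norm{b(t)}_\infty\le |t|^{-1/2}\Big(\log\log\frac1{|t|}\Big)^{N+3}\le C\norm{v(t)}_\infty .
\end{equation}
\end{theorem}

We stress that Theorem \ref{mainthm} does not decide whether solutions of
\eqref{nse} blow up. The kernel is built for the purpose and depends on time,
and the solution satisfies the energy bound but need not satisfy the energy
identity. The theorem says that a proof of regularity for large swirl must use
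more about the Biot-Savart law than \eqref{BS1}, \eqref{BS2}, \eqref{ker} and
\eqref{energy}.

The next theorem shows that a power of the double logarithm in \eqref{rate}
cannot be avoided. It applies to \eqref{nse}, where $b_r=v_r$.

\begin{theorem}\label{thm2}
Let $(v,b)$ be a strong solution of \eqref{G-eq}, \eqref{O-eq} which
satisfies \eqref{BS2} with a constant independent of $t$. Suppose that for
some $0<\kappa<1$ and all $t$ near zero
\begin{equation}\label{lil}
b_r(x,t)\ge-\kappa\,|t|^{-1/2}\Big(\log\log\frac1{|t|}\Big)^{1/2},\qquad x\in\R^3 .
\end{equation}
Then $v\in L^\infty(\R^3\times[-T_0,0))$. The same is true without \eqref{lil}
if $\Ga=0$.
\end{theorem}

Equations \eqref{G-eq} and \eqref{O-eq} are invariant under the scaling
\begin{equation}\label{rescale}
(b,\Ga,\Om)(x,t)\ \longrightarrow\ (\ell b,\Ga,\ell^3\Om)(\ell x,\ell^2t),
\end{equation}
and the corresponding rate $|t|^{-1/2}$ is Leray's lower bound \cite{Le}.
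Chen-Strain-Tsai-Yau \cite{CSTY1,CSTY2} and
Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS} ruled out axisymmetric
blow-up at this rate. Two-sided conditions which allow a small power of a
double logarithm were found in \cite{Pan,Se,CTZ,LR1}. Zhang \cite{Z} recently
proved regularity under the one-sided bound $v_r\ge-C|t|^{-1/2}$, and Theorem
\ref{thm2} extends his result. In another direction,
\cite{CFZ,LZ,W,Pal} prove regularity when $\Ga$ has a H\"older or logarithmic
modulus at the axis, by energy estimates based on \eqref{BS2}. By Theorem
\ref{mainthm}, such estimates cannot reach all bounded $\Ga$. The forced
singularities announced by OpenAI, see \cite{LR2}, are not axisymmetric.

The idea of testing a set of estimates against a modified equation is due to
Tao. The averaged equation of \cite{T1} keeps the energy identity and gives up
the transport of vorticity. The closest work to ours is \cite{T2}, where the
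Biot-Savart law of the inviscid equations is modified. With viscosity there is
a new obstacle: the axis absorbs $\Ga$, so that the Reynolds number must tend
to infinity while $\Ga$ stays bounded.

The main idea of the construction is the following. A drift $AB(x)$ with
$A\gg1$ compresses the swirl into a vortex of radius $A^{-1/2}$, as in the
Burgers vortex \cite{Bu}. Suppose that on the axis $B_z=w(z)$ is positive
between stagnation points at $z=0$ and $z=1$, and that $\Ga\approx\Ga_0$
outside the vortex. We show that this segment changes the total circulation at
the rate
\begin{equation}\label{pump}
\frac d{dt}\int\Om\,dx\approx-\frac\pi2\,\Ga_0^2\,A\int_0^1\frac{w(z)}{z(2-z)}\,dz .
\end{equation}
The rate is {\it linear} in $A$. Thus a bounded swirl is not a lower order
perturbation of the flow without swirl, however large the Reynolds number is.
If $\Ga_0$ is a large constant, then in unit time the drift creates enough
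circulation to drive a stronger drift on a smaller scale.

Section 2 collects local estimates and Section 3 proves Theorem \ref{thm2}. A
precise form of \eqref{pump} is proved in Section 4. In Section 5 we iterate
it, and supply each step with fluid which has stayed away from the axis. The
energy bound is proved in the appendix.

\section{Local Estimates}

Throughout the paper we write
\[
V=\frac{\Ga}{r^2},\qquad a=\frac{b_r}r,\qquad S=\frac{\pd_z\Ga^2}{r^4}=2V\pd_zV .
\]
If $r$ is regarded as the radius in $\R^4$, then $L^*$ is the Laplacian of
$\R^5$. The function $V$ is smooth on $\R^5$, $L\Ga=r^2L^*V$, and
\begin{equation}\label{V-eq}
\pd_tV+b\cdot\nb V+2aV=L^*V .
\end{equation}

We will use the {\it backward path} from $(r,z,t)$. It is the solution of
\begin{equation}\label{sde}
dR=-(b_r+R^{-1})\,ds+\sqrt2\,dW_1,\qquad dZ=-b_z\,ds+\sqrt2\,dW_2
\end{equation}
starting at $(r,z)$, with $b$ evaluated at $(R,Z,t-s)$, stopped when $R=0$.
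Here $W_1,W_2$ are independent Brownian motions. By It\^o's formula, for a
bounded stopping time $T$,
\begin{equation}\label{FK}
\Ga(r,z,t)=E\,\Ga(R_T,Z_T,t-T).
\end{equation}
Paths which have reached the axis contribute zero.

\begin{lemma}\label{local}
Let $\Ga$ solve \eqref{G-eq} with $|\Ga|\le1$. Fix $(x,t)$ and $\rho>0$. Let
$X(s)$ be the trajectory of $b$ with $X(t)=x$. Suppose that in the tube
$|y-X(s)|<\rho$, $t-\rho^2<s<t$, we have $|V|\le Q\le\infty$ and
\[
\rho^{j+1}\big(|\nb^jb|+|\nb^{j-1}a|\big)\le C_0,\qquad j=1,2,3 .
\]
Then at $(x,t)$, with $C$ depending only on $C_0$,
\begin{equation}\label{loc1}
|V|+\rho|\nb V|+\rho^2|\nb^2V|\le C\min\big(Q,(\rho+r)^{-2}\big),
\qquad |S|\le C\rho^{-1}(\rho+r)^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
We work in $\R^5$, use the frame moving with $X(s)$, and scale $\rho$ to one.
The drift becomes $b(X(s)+y,s)-b(X(s),s)$. Hence the coefficients of
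\eqref{V-eq} and their spatial derivatives up to second order are bounded in
the unit cylinder. By the interior estimates for parabolic equations, $V$,
$\nb V$ and $\nb^2V$ at $(x,t)$ are bounded by the integral of $|V|$ over the
cylinder. Now $|V|\le\min(Q,r^{-2})$, the function $r^{-2}$ is locally
integrable in $\R^5$, and the distance from $X(s)$ to the axis changes by a
bounded factor since $a$ is bounded. This gives \eqref{loc1}.
\end{proof}

\begin{lemma}\label{nash}
The evolution of $\pd_tf+b\cdot\nb f=L^*f$ preserves positivity and is a
contraction in $L^1(\R^3)$ and in $L^\infty(\R^3)$. Moreover
$\norm{f(t)}_\infty\le C_*t^{-3/2}\norm{f(0)}_1$ with an absolute constant $C_*$.
\end{lemma}

\begin{proof}
The maximum principle holds in $\R^5$. For $f\ge0$ and $p\ge1$,
\begin{equation}\label{axis}
\int f^{p-1}\frac2r\pd_rf\,dx=-\frac{4\pi}p\int f^p|_{r=0}\,dz\le0 .
\end{equation}
Since $\div b=0$, the $L^p$ energy inequalities are the same as for the heat
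equation. Nash's argument \cite{N,FS} uses only these inequalities.
\end{proof}

\section{The case $b_r\ge-\kappa|t|^{-1/2}(\log\log\frac1{|t|})^{1/2}$}

In this section we prove Theorem \ref{thm2}. Under \eqref{lil} the drift moves
a backward path away from the axis more slowly than the largest excursions of
the Brownian motion. Hence the path reaches the axis and $\Ga$ is small.
Step 1 below is the usual proof of Khinchin's law of the iterated logarithm.
We write $\tau=|t|$ and $\sigma=\log(1/\tau)$, and assume $\sigma$ is large.

\medskip
{\bf Step 1.} We first show that
\begin{equation}\label{small}
|\Ga(r,z,t)|\le2\norm{\Ga}_\infty\,\sigma^{-1},\qquad r\le\tau^{3/8}.
\end{equation}
For a large constant $q$ let $\tau_j=q^j\tau^{3/4}$, where
$0\le j\le n=[\sigma/(4\log q)]$. Then $\tau_n\le\tau^{1/2}$. Put
$Y_j=\sqrt2\,W_1(\tau_j-\tau)$. If the backward path has not reached the axis
by the time $-\tau_n$, then \eqref{sde} and \eqref{lil} give
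\[
Y_j>-r-2\kappa\sqrt{\tau_j\log\sigma}\ge-(1+2\kappa\sqrt{\log\sigma})\sqrt{\tau_j},
\qquad 0\le j\le n .
\]
Outside an event of probability $(n+1)\sigma^{-9/4}\le\sigma^{-1}$ we also have
$Y_j\le3\sqrt{\tau_j\log\sigma}$ for all $j$. The two bounds imply
\[
Y_j-Y_{j-1}>-\big(1+(2\kappa+3q^{-1/2})\sqrt{\log\sigma}\big)\sqrt{\tau_j},
\qquad 1\le j\le n .
\]
These increments are independent Gaussians of variance $2(1-q^{-1})\tau_j$.
Choose $q$ and $\gamma$ with $(2\kappa+3q^{-1/2})^2/(4-4q^{-1})<\gamma<1$. Each
of the last inequalities fails with probability at least $\sigma^{-\gamma}$.
Hence the path avoids the axis with probability at most
$\sigma^{-1}+\exp(-n\sigma^{-\gamma})\le2\sigma^{-1}$, and \eqref{small}
follows from \eqref{FK}.

\medskip
{\bf Step 2.} We now bound $V$. Let $M=(\tau^{-1}\log\sigma)^{1/2}$. At the times
$t-M^{-2}+s$, $0<s\le M^{-2}$, we have $b_r\ge-M\ge-s^{-1/2}$, and
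$|\Ga|\le C/\sigma$ for $r\le1/M$. Let
\[
F(y)=\int_0^y\xi e^{-\xi-\xi^2/4}d\xi,\qquad\text{so that}\quad
F''-F'/y=-(1+y/2)F' .
\]
Then $F(r/\sqrt s)$ is a supersolution of \eqref{G-eq}. It is at least $F(1)$
when $r=1/M$ and when $s\to0$, $r>0$. By comparison,
$|\Ga(r,z,t)|\le C\sigma^{-1}M^2r^2$ for $r\le1/M$. For larger $r$ we use
\eqref{small} and the bound on $\Ga$. We obtain
\begin{equation}\label{Vsmall}
\norm{V(t)}_\infty\le C\frac{\log\sigma}{\sigma\tau}+C\tau^{-3/4}=o(1/\tau).
\end{equation}
This is trivially true if $\Ga=0$.

\medskip
{\bf Step 3.} Following \cite{CFZ,LZ}, we estimate $\Om$ together with
$J=-\pd_zV$. From \eqref{G-eq} and $\div b=0$,
\[
\pd_tJ+b\cdot\nb J-L^*J=r^{-1}(\pd_za\,\pd_r\Ga-\pd_ra\,\pd_z\Ga).
\]
Multiply by $J$ and move the derivatives off $\Ga$. The right side is then at
most $\norm{v_\theta}_\infty\norm{\nb a}_2\norm{\nb J}_2$. Multiply
\eqref{O-eq} by $\Om$ and recall that $S=-2VJ$ and $v_\theta^2=\Ga V$. The
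terms on the axis have a good sign by \eqref{axis}. Thus \eqref{BS2} gives,
for ${\cal E}=\norm J_2^2+\norm\Om_2^2$,
\[
{\cal E}'+\norm{\nb\Om}_2^2\le C\norm V_\infty\,{\cal E} .
\]
By \eqref{Vsmall},
${\cal E}(t)+\int_{-T_0}^t\norm{\nb\Om}_2^2\le C\tau^{-1/2}$. Using \eqref{BS2}
again,
\[
\int_{2t}^t\norm a_\infty\le C\int_{2t}^t\norm{\nb a}_2^{1/2}\norm{\nb^2a}_2^{1/2}
\le C\int_{2t}^t\norm{\Om}_2^{1/2}\norm{\nb\Om}_2^{1/2}\le C\tau^{1/2}.
\]
Therefore $a\in L^1_tL^\infty_x$ up to time zero. It follows that
$\norm V_\infty$, $\norm{v_\theta}_\infty$ and $\norm{v_\theta}_2$ are bounded.
Finally,
\[
\pd_t\om_\theta+b\cdot\nb\om_\theta-(\Delta-r^{-2})\om_\theta=a\,\om_\theta+\pd_z(Vv_\theta),
\]
and $Vv_\theta$ is bounded in $L^2\cap L^\infty$. The $L^2$ and $L^4$ energy
estimates bound $\om_\theta$ in $L^2\cap L^4$. Hence $u$ is bounded, and Theorem
\ref{thm2} is proved. \qed

\section{Creation of Circulation}

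In this section the drift is prescribed, so that \eqref{G-eq} and
\eqref{O-eq} are solved one after the other as linear equations. Let
$E_\eta=\{\eta\le r\le1/\eta,\ |z|\le1/\eta\}$. The following is our key result.

\begin{theorem}\label{pumpthm}
There are a drift $B\in C_c^\infty(\R^3)$, a bounded cylinder ${\cal C}$ about the
axis containing the unit neighborhood of $\supp B$, an axisymmetric function
$\ph\in C_c^\infty(\{r>0\})$ with $\int\ph\,dz=0$ for every $r$, and constants
$\de,\de_0,\eta\in(0,1)$, $C_1$, $A_0$ with the following property. Let
$A\ge A_0$ and
\[
b=0\quad\text{for }-\de_0\le t<0,\qquad b=AB\quad\text{for }0\le t\le\de .
\]
If a strong solution satisfies $0\le\Ga\le1$, and $\Ga(-\de_0)\ge1-\eta$ on
$E_\eta$, then
\begin{gather}
\int_0^\de\!\!\int_{\cal C}|S|\,dx\,dt\le C_1A,\label{upper}\\
\int\Om(x,\de)\,\ph(x)\,dx\ge\de A-C_1\norm{\Om(0)}_\infty .\label{lower}
\end{gather}
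\end{theorem}

It is important for the iteration that both bounds are exactly of order $A$,
with no logarithmic loss.

\subsection{Preliminary Bounds}

Fix a smooth $2$-periodic function $w_0$, positive on $(0,1)$ and negative on
$(1,2)$, with $w_0=z$ for $|z|\le\frac14$ and $w_0=1-z$ for $|z-1|\le\frac14$.
By making the negative part large we arrange that
\begin{equation}\label{p0}
p_0:=-\frac\pi2\int_0^2\frac{w_0(z)}{z(2-z)}\,dz>0 .
\end{equation}
Let $m$ be a large integer and let $w=w_0$ on $[-\frac12,2m+\frac12]$. We
continue $w$ smoothly at the two ends, in a way independent of $m$. On the
right, $w>0$ up to $2m+1$, $w=\exp(-1/(2m+1-z))$ on $[2m+\frac34,2m+1)$, and
$w=0$ afterwards. On the left, $w<0$ down to $-1$, $w=-\exp(-1/(1+z))$ on
$(-1,-\frac34]$, and $w=0$ for $z\le -1$. The $m$ periods serve to dominate the
contribution of the two ends, which we shall only bound from above.

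A stream function $\Psi$ defines the drift $r^{-1}(-\pd_z\Psi\,e_r+\pd_r\Psi\,e_z)$.
Let $B$ have the stream function $\frac12r^2w(z)$, cut off smoothly between
$r=1$ and $r=2$. Thus
\[
B=-\tfrac12rw'(z)e_r+w(z)e_z\qquad\text{for }r\le1 .
\]
Let ${\cal C}=\{r<3,\ -2<z<2m+2\}$, and let $\zeta\ge0$ be an axisymmetric
$C_c^\infty$ function equal to one on ${\cal C}$. We will choose $m$, $\de$,
$\de_0$, $\eta$, $A_0$ in this order. In this section $C$ is independent of all
of them, and $o(1)$ refers to $A\to\infty$.

Since $b=0$ for $t<0$, Lemma \ref{local} gives
\begin{equation}\label{K0}
|V|+|\nb V|+|\nb^2V|\le C(\de_0)(1+r)^{-2},\qquad-\de_0/2\le t\le0 .
\end{equation}
For the same reason $|S|\le C(\de_0)$ outside ${\cal C}$ for $0\le t\le\de$.
Without drift, the backward path avoids the axis for a time $\de_0$ with
probability $1-e^{-r^2/4\de_0}$. By \eqref{FK}, $\Ga(0)$ tends to this function
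as $\eta\to0$, uniformly over the admissible data. By \eqref{K0} the convergence
holds in $C^1_{loc}$. Since $|B_r|\le Cr$, for given $m$ and $\de$ we can fix
$\de_0$ and then $\eta$ so that
\begin{equation}\label{data}
\int(1-\Ga(0))^2\zeta\,dx\le\de,\qquad|B\cdot\nb\Ga(0)|\le C .
\end{equation}

\subsection{Upper bound on $S$}

Lemma \ref{local} alone bounds the integral of $|S|$ by $A^{3/2}$. We gain the
factor $A^{-1/2}$ from the fact that the drift is steady.

\begin{lemma}\label{Sbound}
For $0\le t\le\de$ and $A$ large,
\begin{equation}\label{S1}
\int_0^3|S|\,r\,dr\le CA\big(1+|w'|\,|w|^{-1/2}\big),
\end{equation}
where the last quotient is omitted if $w(z)=0$. Moreover, for $r\le1$,
\begin{equation}\label{S2}
\Ga\le C\min(1,Ar^2),\qquad|w\,\pd_z\Ga|\le C(1+r\sqrt A)\min(1,Ar^2).
\end{equation}
\end{lemma}

The integral of $|w'||w|^{-1/2}$ over any unit interval is at most $C$. Thus
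\eqref{S1} implies \eqref{upper}.

\medskip
\begin{proof}
{\bf Step 1.} Let $I$ be the union of $(-\infty,-\frac34)$,
$(2m+\frac34,\infty)$ and the intervals $|z-j|<\frac14$, $j=1,3,\dots,2m-1$. On
$I$ we have $w'\le0$ and $|w|\le C|w'|$, and $|w|\ge1/C$ on $\pd I$. Define
\[
q(z)=A|w(z)|+\sqrt A\ \text{ on }I,\qquad q(z)=A\ \text{ elsewhere},\qquad
g=\min(1,qr^2).
\]
We claim that a solution $G$ of \eqref{G-eq} on $[0,\de]$, vanishing on the
axis, with $|G(0)|\le\min(1,\sqrt A\,r^2)$, satisfies $|G|\le Cg$.

Clearly $|G|\le1$. Since $|b_r|\le C_0Ar$, the function $1-\exp(-C_0Ar^2)$ is a
supersolution. Hence $|G|\le CAr^2$. Next let $Q=(A^2w^2+C_2A)^{1/2}$. For $r<1$
and $z\in I$,
\[
(b\cdot\nb-L)(r^2Q)=r^2(AwQ'-Aw'Q-Q'')
\ge\frac{r^2A^2}Q\big(C_2|w'|-w'^2-|ww''|\big)\ge0
\]
if $C_2$ is large. We have $|G|\le Cr^2Q$ for $t=0$, for $r=1$ and for
$z\in\pd I$. The claim follows by comparison.

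By \eqref{K0} the claim applies to $\Ga$. The function $\pd_t\Ga$ also solves
\eqref{G-eq} on $[0,\de]$, with initial value $L\Ga(0)-AB\cdot\nb\Ga(0)$. By
\eqref{K0} and \eqref{data} the claim applies to $\pd_t\Ga/(CA)$. Thus
\begin{equation}\label{g1}
\Ga+A^{-1}|\pd_t\Ga|\le Cg .
\end{equation}

{\bf Step 2.} We apply Lemma \ref{local} with $\rho=A^{-1/2}$. If
$r\ge A^{-1/4}$, then $g=1$ and we need no bound on $V$. Otherwise the tube lies
in $r\le1$, and $q$ is comparable to $q(z)$ throughout it. Indeed
$q\sim Af+\sqrt A$ for a Lipschitz function $f\ge|w|$. Along a trajectory
$|\dot f|\le CAf$, and a displacement $\rho$ changes $Af$ by at most $C\sqrt A$.
By \eqref{g1} and \eqref{K0} we have $|V|\le Cq(z)$ in the tube. In both cases
we conclude
\begin{equation}\label{g2}
|\pd_z\Ga|\le C\sqrt A\,g,\qquad|r\pd_r\Ga|\le C(1+r\sqrt A)g,\qquad|L\Ga|\le CAg .
\end{equation}
For $r\le1$, equation \eqref{G-eq} reads
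$Aw\,\pd_z\Ga=L\Ga-\pd_t\Ga+\frac12Aw'r\pd_r\Ga$. Hence
\[
|w\,\pd_z\Ga|\le C(1+|w'|r\sqrt A)\,g ,
\]
which proves \eqref{S2}. Since $\int g^2r^{-3}dr\le Cq$ and
$\int g^2r^{-2}dr\le C\sqrt q$, we get
\[
\int_0^3|S|\,r\,dr\le C\sqrt A+C\min\Big(q\sqrt A,\ \frac{q+|w'|\sqrt{Aq}}{|w|}\Big).
\]
On $I$ we use the first entry if $|w|\le A^{-1/2}$ and the second otherwise.
Off $I$ we use the second entry. This gives \eqref{S1} except when
$|z-j|\le\frac18$ for some $j=0,2,\dots,2m$.

\medskip
{\bf Step 3.} By periodicity it remains to treat $|z|\le\frac18$. In the region
$r\le1$, $|z|\le\frac14$ the drift is linear, and
$(\pd_t+b\cdot\nb+A-L)\pd_z\Ga=0$. This operator maps $r^2F(z,t)$ to
$r^2(\pd_tF+Az\pd_zF-\pd_z^2F)$. Take
\[
F=\sqrt A+t+A^{3/2}F_1,\qquad F_1=\exp\big(A(z^2-\tfrac1{16})/4\big).
\]
We have $(Az\pd_z-\pd_z^2)F_1=(A^2z^2/4-A/2)F_1\ge-Ae^{-A/64}$. So $r^2F$ is a
supersolution for large $A$. By \eqref{g2} and \eqref{K0},
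$|\pd_z\Ga|\le Cr^2F$ on the parabolic boundary of the region, and hence inside.
For $|z|\le\frac18$ this gives $|\pd_z\Ga|\le C\sqrt A\,r^2$, and the left side of
\eqref{S1} is at most $C\sqrt A\log A$.
\end{proof}

\subsection{The vortex core}

We next find $\Ga$ in the variable $\xi=r\sqrt A$. The fluid circulates about
$A\de$ times, so we must show that it still carries almost its full swirl when
it returns to the axis.

\begin{lemma}\label{core}
Let $0\le G\le1$ solve \eqref{G-eq} on $[0,\de]$ with the drift $\pm AB$, vanish on
the axis, and satisfy $\int(1-G(0))^2\zeta\le\de$. Let $z_0\in[0,2m]$ be an
integer, even for the sign $+$ and odd for the sign $-$. Define
\[
h_{z_0}(\xi,z)=1-\exp\Big(-\frac{\xi^2|w(z)|}{4|z-z_0|}\Big).
\]
Then, uniformly on compact subsets of $\xi>0$, $|z-z_0|<1$,
\[
\int_0^\de|G(\xi/\sqrt A,z,t)-h_{z_0}(\xi,z)|\,dt\le C(m)\de^{5/4}+o(1).
\]
\end{lemma}

\begin{proof}
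In both cases $\pm w=z-z_0$ near $z_0$. We write the proof for the sign $+$ and
$z_0=0$. Let $U=1-G$. Since $B\cdot\nb\zeta=0$ and $U=1$ on the axis,
\[
\frac12\frac d{dt}\int U^2\zeta+\int|\nb U|^2\zeta
=\frac12\int U^2L^*\zeta+2\pi\int\zeta|_{r=0}\,dz\le C(m).
\]
Hence $\iint U^2\zeta\le C(m)\de^2$ and $\iint|\nb U|^2\zeta\le C(m)\de$. We use
$\sup_zU^2\le\int(U^2+2|U\pd_zU|)\,dz$ on $|z|\le1$ and the Schwarz inequality.
We find $r_0\in(\frac12,1)$ with
\begin{equation}\label{trace}
\int_0^\de\sup_{|z|\le1}U(r_0,z,t)\,dt\le C(m)\de^{5/4}.
\end{equation}

Write $h=h_0=1-e^{-\beta r^2}$ with $\beta=Aw/(4z)$. Since
$A(w\beta'-w'\beta)=-4\beta^2$, we have $b\cdot\nb h=(\pd_r^2-r^{-1}\pd_r)h$ for
$r\le1$. Thus $h$ solves \eqref{G-eq} up to the error $\pd_z^2h$. This error is
bounded independently of $A$ on a compact interval $I_0\subset(-1,1)$. We choose
$I_0$ to contain $[-\frac14,\frac14]$ and the given values of $z$ in its
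interior.

Start the backward path at $(\xi/\sqrt A,z)$. Let $T$ be the first time at which
$R\in\{0,r_0\}$, $Z\in\pd I_0$, or $s=A^{-1/2}$. We claim that
$R_T\in\{0,r_0\}$ with probability $1-o(1)$. Up to the time $T$ the path solves
\[
dZ=-Aw(Z)\,ds+\sqrt2\,dW_2,\qquad d(R^2)=Aw'(Z)R^2\,ds+2\sqrt2\,R\,dW_1 .
\]
Consider these equations for all $s\le A^{-1/2}$. The noise in $Z$ tends to zero
and the drift points toward $z=0$. Hence, with probability $1-o(1)$, $Z$ stays in
the interior of $I_0$, and $w'(Z)=1$ after a time $O(1/A)$. Condition on such a
path $Z$ and let $\Phi(s)=A\int_0^sw'(Z)$. Then $Y=AR^2e^{-\Phi}$ is a squared
Bessel process of dimension zero starting at $\xi^2$, run with the clock
$2A\int_0^se^{-\Phi}$. At $s=A^{-1/2}$ this clock lies between two positive
constants, so $0<Y<1/A$ has probability $o(1)$. If $Y=0$ the path has reached the
axis. If $Y\ge1/A$, then $R^2\ge A^{-2}e^{\sqrt A-O(1)}>1$. This proves the claim.

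Both $G$ and $h$ vanish for $r=0$, and $h=1-o(1)$ for $r=r_0$. By It\^o's formula,
for $t\ge A^{-1/2}$,
\[
|G(\xi/\sqrt A,z,t)-h|\le E\sup_{|z'|\le1}U(r_0,z',t-T)+o(1).
\]
The law of $T$ does not depend on $t$. We integrate in $t$ and use \eqref{trace}.
\end{proof}

\subsection{Proof of the lower bound}

Choose an axisymmetric $\ph_1\in C_c^\infty(\{r>0\})$ with $0\le\ph_1\le1$ and
$\int(1-\ph_1)^2\zeta\le\de$. Let $\phi$ vanish on the axis and solve the adjoint
problem
\[
-\pd_t\phi-b\cdot\nb\phi=L\phi,\qquad\phi(\de)=\ph_1 .
\]
Then $0\le\phi\le1$, $\int\phi\,dx=\int\ph_1dx$, and
\begin{equation}\label{dual}
\int\Om(\de)\ph_1\,dx=\int\Om(0)\phi(0)\,dx+\int_0^\de\!\!\int\phi S\,dx\,dt .
\end{equation}
Notice that $S\,dx=2\pi A\,\pd_z(\Ga^2)\,\xi^{-3}d\xi\,dz$. Lemma \ref{core} applies
to $\Ga$ with the sign $+$, and to $\phi(\de-t)$ with the sign $-$. On each
interval between consecutive integers in $[0,2m]$, let $h$ and $h^*$ denote
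$h_{z_0}$ for the even and for the odd endpoint.

\medskip
{\bf Step 1.} We compute the main term:
\begin{equation}\label{main}
2\pi\int_0^{2m}\!\!\int_0^\infty h^*\,\pd_z(h^2)\,\xi^{-3}d\xi\,dz=mp_0 .
\end{equation}
For $0<z<1$ let $\alpha=w/(4z)$ and $y=\alpha\xi^2$. Then $h=1-e^{-y}$ and
$h^*=1-e^{-yz/(1-z)}$. By Frullani's formula the inner integral is
\[
\alpha'\int_0^\infty\big(1-e^{-yz/(1-z)}\big)(e^{-y}-e^{-2y})\frac{dy}y
=\alpha'\log\frac2{2-z}.
\]
In particular \eqref{main} converges absolutely. Since $\alpha(1)=0$, an integration
by parts shows that $(0,1)$ contributes
$-\frac\pi2\int_0^1\frac{w\,dz}{z(2-z)}$, which is \eqref{pump}. The reflection
$z\to2-z$ gives the same expression on $(1,2)$. Now \eqref{main} follows from
\eqref{p0}.

\medskip
{\bf Step 2.} We estimate the last term of \eqref{dual}. The complement of
${\cal C}$ contributes $o(A)$. By \eqref{S1}, the part of ${\cal C}$ with
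$z\notin(0,2m)$ contributes at most $C_3\de A$ in absolute value, where $C_3$ is
independent of $m$. Fix $m$ with $mp_0\ge C_3+6$.

Let $0\le\chi(\xi,z)\le1$ be smooth, with compact support in the set where $\xi>0$
and $z\in(0,2m)$ is not an integer. If $\chi=1$ on a sufficiently large compact
set, then inserting $\chi$ in \eqref{main} changes the value by at most one. We
can also arrange that, for all $t$ and all large $A$,
\[
\int_{{\cal C}\cap\{0<z<2m\}}(1-\chi)|S|\,dx\le A .
\]
Indeed, near the integers we use \eqref{S1}. Away from them \eqref{S2} bounds
$|\pd_z\Ga^2|\xi^{-3}$ by a multiple of the integrable function
$\min(\xi,\xi^{-2})$ for $r\le1$, and $|S|\le C\sqrt A$ for $r\ge1$. Fix such a
$\chi$, independent of $\de$. It remains to estimate
\[
2\pi A\int_0^\de\!\!\iint\chi\,\phi\,\pd_z(\Ga^2)\,\xi^{-3}d\xi\,dz\,dt .
\]
By \eqref{S2}, $\pd_z\Ga^2$ is bounded on $\supp\chi$. We replace $\phi$ by $h^*$,
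integrate by parts in $z$, replace $\Ga$ by $h$, and integrate by parts again. By
Lemma \ref{core} the error is at most $C(m,\chi)\de^{5/4}A+o(A)$. Fix $\de$ with
$C(m,\chi)\de^{1/4}\le1$. Adding up, for large $A$ we have
\begin{equation}\label{low1}
\int\Om(\de)\ph_1\,dx\ge2\de A-\norm{\ph_1}_1\norm{\Om(0)}_\infty .
\end{equation}

{\bf Step 3.} Finally we remove the mean in $z$. Let $\ph_2(x)=\ph_1(x-He_z)$ with
$H$ large, and $\ph=\ph_1-\ph_2$. Let $f$ solve \eqref{O-eq} with the source
$|S|1_{\cal C}$ and $f(0)=0$. By Lemma \ref{nash} and \eqref{upper},
\[
|\Om|\le f+\norm{\Om(0)}_\infty+C(\de_0),\qquad\norm f_1\le C_1A .
\]
We test the equation of $f$ with a nonnegative function of $z$ which vanishes on
${\cal C}$, equals one on $\supp\ph_2$, and has second derivative $O(H^{-2})$. The
term on the axis has a good sign, so $\int f\ph_2\le CC_1H^{-2}A\le\de A/2$ if $H$
is large. Together with \eqref{low1} this gives \eqref{lower}, after increasing
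$C_1$ and $A_0$. Theorem \ref{pumpthm} is proved. \qed

\section{Proof of main theorem}

We first prescribe the drift and solve \eqref{G-eq}, \eqref{O-eq}. We then show
that this drift is given by a law of the form \eqref{law}.

We translate the objects of Theorem \ref{pumpthm} along the axis, decreasing
$\eta$ accordingly, so that ${\cal C}$ and $\supp\ph$ lie in
$\{r\le H,\ 1\le z\le H\}$. We take $H$ so large that
\begin{equation}\label{H}
P\Big(1/\eta+2\sqrt2\sup_{s\le1}|W_2(s)|\ge H\Big)\le\eta/4 .
\end{equation}
Constants $\mu\in(0,1)$, $M$, $\la\ge20+2H$ and $n_0$ will be chosen in this
order. For $n\ge n_0$ put
\[
\ell_n=\la^{-n},\qquad d_n=\log n,\qquad A_n=d_n^{N+3},\qquad
t_n=-(1+\de_0+\de+\mu)\sum_{j\ge n}\ell_j^2 ,
\]
and $T_0=-t_{n_0}$. We may assume $d_{n+1}\le2d_n$ and $A_{n+1}\le2A_n$. On
$[t_n,t_{n+1}]$ we use the variables rescaled by \eqref{rescale} with
$\ell=\ell_n$, and we write $d=d_n$, $A=A_n$.

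\medskip
{\bf Step 1.} We define the drift. The stream function $Urf(r)g(z)$ gives the
drift $-Ue_r+(Uz/r)e_z$ in a region where $f=1$ and $g=z$. We call such a region
a {\it channel} of speed $U$. The interval $[t_n,t_{n+1}]$ consists of four phases,
and the drift is steady in each.
\begin{enumerate}
\item For a time $1$ we use the channel
$\{\eta/2\le r\le\frac52\la d,\ |z|\le H\}$ of speed $2\la d$. The drift is
supported in $\{\eta/4\le r\le3\la d,\ |z|\le2H\}$.
\item For a time $\de_0$ we take $b=0$.
\item For a time $\de$ we take $b=AB$.
\item For a time $\mu$ we use the channel $\{d/4\le r\le6\la d,\ |z|\le4d\}$ of speed
$4\la d/\mu$. The drift is supported in $\{d/8\le r\le7\la d,\ |z|\le8d\}$.
\end{enumerate}
In phases 1 and 4 the cutoffs can be chosen so that, with $C_j$ independent of $n$,
\begin{equation}\label{chan}
|\nb^jb|+|\nb^ja|\le C_jd,\qquad j\ge0 .
\end{equation}

We will prove by induction that at the beginning of phase 1
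\begin{gather}
\Ga\ge1-\e_n\quad\text{on }F=\{\la d\le r\le6\la d,\ |z|\le\la d\},\qquad\e_n\le\eta/2,\label{I1}\\
\norm\Om_\infty\le M\la^{-3}A,\qquad\int\Om(x)\ph(x/\la)\,dx\ge\de A/4 .\label{I2}
\end{gather}
For $n=n_0$ take $\Ga\in C_c^\infty(\{r>d\})$ with $0\le\Ga\le1$, $\Ga=1$ on $F$, and
derivatives bounded independently of $n_0$. Let $u_1$ be a $C_c^\infty$ drift whose
$\Om_1$ satisfies $\int\Om_1\ph=1$; a multiple of $L\ph$ can be used as its stream
function. Take $u=A\la^{-1}u_1(x/\la)$. Then \eqref{I1} and \eqref{I2} hold with
$\e_{n_0}=0$, provided $M\ge\norm{\Om_1}_\infty$. Viewed in $\R^5$, \eqref{V-eq} and
\eqref{O-eq} are linear parabolic equations with smooth coefficients in each phase.
They define a strong solution for all $t<0$, and $0\le\Ga\le1$.

\medskip
{\bf Step 2.} We estimate $\Ga$. Inside a channel the backward path satisfies
\begin{equation}\label{path}
R_s=r+Us-\int_0^s\frac{ds'}{R_{s'}}+\sqrt2\,W_1(s),\qquad
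|Z_s|\le|z|+2\sqrt2\sup_{s'\le s}|W_2(s')| .
\end{equation}
The second bound holds because the drift of $Z$ points toward zero.

Start the path in $E_\eta$ at the end of phase 1. With probability tending to one as
$d\to\infty$ we have $\sqrt2|W_1(s)|\le\eta/4+Us/10$ for all $s\le1$. By \eqref{path}
and \eqref{H}, with probability at least $1-\eta/2$ the path stays in the channel and
ends in $F$. Thus \eqref{FK} and \eqref{I1} give $\Ga\ge1-\eta$ on $E_\eta$ at the end
of phase 1. Hence Theorem \ref{pumpthm} applies to phases 2 and 3.

Now start the path at the end of phase 4 with $d\le r\le12d$, $|z|\le2d$. Except with
probability $Ce^{-cd^2}$ we have $\sqrt2|W_i(s)|\le d/10$ for $s\le4$, $i=1,2$. Then the
path stays in the channel of phase 4 and is carried to $4\la d\le R\le5\la d$,
$|Z|\le3d$. It remains there during the other three phases, whose drifts vanish in
this region. So it ends in $F$. After rescaling we obtain \eqref{I1} for $n+1$, with
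\[
\e_{n+1}=\e_n+Ce^{-c(\log n)^2}.
\]
The increments are summable, and so $\e_n\le\eta/2$ for all $n$ if $n_0$ is large.

\medskip
{\bf Step 3.} We estimate $\Om$. Let $D$ be the set of $(x,t)$ with $x\in{\cal C}$ and $t$
in phase 3 or in the first half of phase 4. Write $\Om=\Om'+\Om''$, where $\Om'$ solves
\eqref{O-eq} with the source $S1_D$ and vanishes at the beginning of phase 1.

At a time $s$ after the end of phase 3, Lemma \ref{local} with $\rho^2=\max(s,1/A)$
gives $\int_{\cal C}|S|\,dx\le C(m)\rho^{-3}$. The integral of this bound in $s$ is
$O(\sqrt A)$. Outside $D$ we apply Lemma \ref{local} with $\rho=d^{-1/2}$. The tube does
not meet the support of the drift of phase 3, so \eqref{chan} gives
$|S|=O(d^{5/2})=o(A)$. Near $t=-T_0$ the same bound holds by the smoothness of the
data. From \eqref{upper}, \eqref{I2} and Lemma \ref{nash} we conclude, for $n_0$ large,
\begin{equation}\label{split}
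\norm{\Om'}_1\le2C_1A,\qquad\norm{\Om''}_\infty\le2M\la^{-3}A .
\end{equation}

For $l\ge1$ let $X_l(t)=\int\Om(x,t)\ph(x/l)\,dx$. As long as $b=0$ on the support of
$\ph(\cdot/l)$, we have
\begin{equation}\label{Xdot}
|X_l'|=\Big|\int\Om\,L[\ph(\cdot/l)]-V^2\pd_z[\ph(\cdot/l)]\,dx\Big|
\le C_\ph\big(l^{-2}\norm{\Om'}_1+l\norm{\Om''}_\infty+1\big),
\end{equation}
where $C_\ph\ge1$ depends only on $\ph$. This applies to $l=1$ during phase 4. It applies
to $l=\la$ during all four phases, because $\la>2H$ and $d/8>\la H$. We now choose
\[
\mu=\frac{\de}{4C_\ph(2C_1+2)},\qquad M=1+\norm{\Om_1}_\infty+2C_1C_*(\mu/2)^{-3/2},
\]
and then $\la$ so large that
\[
2M\la^{-3}\le1,\qquad2C_1M\la^{-3}\le\de/4,\qquad8C_\ph(C_1+M)\la^{-2}\le\de/16 .
\]

By \eqref{lower} and \eqref{split}, $X_1\ge3\de A/4$ at the end of phase 3. By
\eqref{Xdot}, $X_1\ge\de A/2\ge\de A_{n+1}/4$ at the end of phase 4. At that time $\Om'$
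has evolved without a source for a time $\mu/2$. Hence Lemma \ref{nash} and
\eqref{split} give $\norm\Om_\infty\le MA\le MA_{n+1}$. After rescaling, these two bounds
are \eqref{I2} for $n+1$. This completes the induction. Moreover, \eqref{I2} and
\eqref{Xdot} show that
\begin{equation}\label{persist}
X_\la(t)\ge\de A/8\qquad\text{during all four phases.}
\end{equation}

{\bf Step 4.} We define the kernel. In the rescaled variables let
\[
k(x,t)=\frac{b(x,t)}{X_\la(t)},\qquad\psi(y)=\frac{\ph(y/\la)}{r_y},
\]
so that $b=k\int\psi\,\om_\theta\,dy$. In phase 3, $k$ is a bounded multiple of $B$ by
\eqref{persist}. In phases 1 and 4 it is supported in $|x|\le Cd$, and its derivatives are
$O(d/A)$ by \eqref{chan}. Hence, uniformly in $n$ and $t$,
\begin{equation}\label{kb}
|\nb^jk|+|\nb^j(k_r/r)|\le C_j(1+|x|)^{-N},\qquad j\ge0 .
\end{equation}
In the original variables, \eqref{law} holds for $t_n\le t<t_{n+1}$ with
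\[
K(t,x,y)=\ell_n^{-2}\,k(x/\ell_n,t/\ell_n^2)\,\psi(y/\ell_n).
\]

The estimates \eqref{BS1}, \eqref{BS2} and \eqref{ker} are scale invariant, so we check
them for $\ell_n=1$. The fixed function $\psi$ belongs to $C_c^\infty(\{r>0\})$, and $r\psi$
is the $z$ derivative of a $C_c^\infty$ function. Thus for any axisymmetric $u$,
\begin{equation}\label{func}
\Big|\int\psi\,\om_\theta\,dy\Big|\le C\min\big(\norm u_p,\norm{\om_\theta}_p,\norm\Om_2,\norm{\pd_z\Om}_2\big),
\qquad1\le p\le\infty .
\end{equation}
Together with \eqref{kb} this proves the three estimates up to a constant factor. For
$\Lambda>0$ the triple $(b,\Lambda\Ga,\Lambda^2\Om)$ again solves \eqref{G-eq}, \eqref{O-eq},
and it satisfies \eqref{law} with the kernel $\Lambda^{-2}K$. Taking $\Lambda$ large we obtain
part (i).

On $[t_n,t_{n+1})$ we have $\ell_n\sim|t|^{1/2}$ and $d_n\sim\log\log(1/|t|)$. By
construction $\norm b_\infty\le CA_n/\ell_n$. By \eqref{persist} and \eqref{func},
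$\norm u_\infty\ge cA_n/\ell_n$. This is \eqref{rate}. With the energy bound in the appendix,
Theorem \ref{mainthm} is proved. \qed

\section*{Appendix: The energy bound}

In this appendix we prove \eqref{energy}. It suffices to take $\Lambda=1$. We use the
original variables, write $\ell=\ell_n$ on $[t_n,t_{n+1}]$, and denote by $P$ various
quantities of the form $C(\log n)^C$. The drift is supported in $|x|\le P\ell$. By its
definition and Lemma \ref{local} with $\rho=\ell A_n^{-1/2}$,
\[
\ell|b|+\ell^2|a|+\ell^2|V|\le P .
\]
From \eqref{V-eq} and \eqref{O-eq},
\[
\frac d{dt}\int V^4\le8\int|a|V^4\le P\ell^{-7},\qquad\frac d{dt}\int\Om^2\le\int V^4 .
\]
Each interval has length $C\ell^2$. Summing over the earlier intervals we get
$\int V^4\le P\ell^{-5}$, and then $\norm\Om_2^2\le P\ell^{-3}$.

For the swirl we use $v_\theta^2=\Ga V\le P\ell^{-2}$ to obtain
\[
\frac12\frac d{dt}\norm{v_\theta}_2^2+\norm{\nb(v_\theta e_\theta)}_2^2=-\int a\,v_\theta^2\le P\ell^{-1}.
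\]
The right side is integrable in time since $\sum_n(\log n)^C\ell_n<\infty$. In particular
$V=v_\theta/r\in L^2_{t,x}$. Equation \eqref{O-eq} is the curl of
\[
\pd_tu+\om_\theta e_\theta\times b+\nb\pi=\Delta u+r^{-1}v_\theta^2e_r .
\]
We have $\norm{\om_\theta b}_{6/5}\le\norm\Om_2\norm{rb}_3\le P\ell^{-1/2}$ and
$\int v_\theta^2|v_r|/r\le\norm V_2\norm{\nb u}_2$. Multiplying by $u$ and using the Sobolev
inequality, we find
\[
\frac d{dt}\norm u_2^2+\norm{\nb u}_2^2\le P\ell^{-1}+C\norm V_2^2 .
\]
The right side is again integrable in time, and \eqref{energy} follows. \qed

\end{document}
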